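# Oscillation and Eigenvalue Asymptotics for $q$-Sturm-Liouville Problems

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the equation $-\mathcal D_q(p\,\mathcal D_qy)=\lambda wy$, where $\mathcal D_q$ is the Askey-Wilson operator and $p,w$ are arbitrary integrable weights on $(-1,1)$. We find the necessary and sufficient condition for its quadratic form to be closable. Under this condition alone the spectrum is discrete, the positive eigenvalues are simple, Sturm's oscillation theorem holds, and $q^n\lambda_n$ tends to $4q(1-q)^{-2}$ times the ratio of the geometric means of $p$ and $w$. We also obtain a sharp upper bound for every eigenvalue, an asymptotic formula for the eigenfunctions and, for analytic $p/\sqrt{1-x^2}$, the deficiency indices.

**Running title**: Spectra of $q$-Sturm-Liouville Problems.

**1. Introduction**. Brown, Evans and Ismail [4] established an integration by parts formula for the divided difference operator $\mathcal D_q$ of Askey and Wilson [1]. They deduced that the problem

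$$(1.1)\quad -\mathcal D_q\big(p(x)\,\mathcal D_qy(x)\big)=\lambda\,w(x)\,y(x),\qquad -1<x<1,$$

has real eigenvalues and orthogonal eigenfunctions, and they attached a selfadjoint operator to it; see also [8, Chapter 16]. They found the spectrum of this operator when the eigenfunctions are the Askey-Wilson polynomials. The purpose of this paper is to describe the spectrum for general $p$ and $w$.

We begin with the notation. Throughout, $0<q<1$, $q=e^{-2h}$ and $x=\cos\theta$. If $F(\theta)$ is $f$ written as a function of $\theta$, then

$$(1.2)\quad \mathcal D_qf:=\frac{F(\theta-ih)-F(\theta+ih)}{2i\,\sinh h\,\sin\theta}.$$

On the Chebyshev polynomials, $\mathcal D_qT_k=\gamma_kU_{k-1}$ with $\gamma_k=\sinh kh/\sinh h$. Let $H_\nu$ be the space of functions of $x$ analytic on the closed ellipse $|\mathrm{Im}\,\theta|\le2\nu h$. A *weight* is a nonnegative function in $L^1(-1,1)$ with positive integral. For weights $p,w$ we put

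$$P:=p/\sin\theta,\qquad W:=w\sin\theta,\qquad \mathcal H_w:=L^2(-1,1;w\,dx),$$

and consider in $\mathcal H_w$ the form

$$(1.3)\quad \mathfrak t[f]:=\int_{-1}^1p\,|\mathcal D_qf|^2dx,\qquad f\text{ a polynomial}.$$

When $\mathfrak t$ is closable, $\tilde T$ denotes the selfadjoint operator of its closure. The assumptions in [4, §5] are

$$(1.4)\quad P\in H_{1/2},\qquad \int_{-1}^1\frac{dx}{p}<\infty,\qquad \int_{-1}^1\frac{dx}{(1-x^2)\,w}<\infty .$$

Under (1.4), $\tilde T$ is the Friedrichs extension, studied there, of $T=-w^{-1}\mathcal D_q\,p\,\mathcal D_q$ on $H_1$. We use (1.4) only in Section 7. In its place we introduce the least degree $m$ of a real polynomial $R_0\not\equiv0$ such that

$$(1.5)\quad \int_{-1}^1\frac{(1-x^2)\,R_0(x)^2}{p(x)}\,dx<\infty,$$

with $m=\infty$ if there is none. Thus (1.4) implies $m=0$. Finally we write

$$(1.6)\quad G(f):=\exp\Big(\frac1\pi\int_0^\pi\log|f|\,d\theta\Big),\qquad L_k(f):=\frac2\pi\int_0^\pi\log|f|\,\cos k\theta\,d\theta,\quad k\ge1.$$

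Every weight has $0\le G(w)<\infty$, and $G(w)>0$ is Szegő's condition.

In Section 2 we show that a change of variable turns the inverse of $\mathcal D_q$ into a Cauchy integral. In Section 3 we deduce that *$\mathfrak t$ is closable if and only if $m<\infty$*, and that $\tilde T$ then has an orthonormal basis of eigenfunctions $y_0,y_1,\dots$. In Section 4 we prove that the eigenvalues satisfy

$$(1.7)\quad 0=\lambda_0=\dots=\lambda_m<\lambda_{m+1}<\lambda_{m+2}<\cdots,$$

and that for $n>m$ the function $y_n$ has exactly $n$ zeros, which interlace with those of $y_{n+1}$.

Our main result, Theorem 5.1, is that *whenever $\mathfrak t$ is closable*

$$(1.8)\quad \lim_{n\to\infty}q^n\lambda_n=\frac{4q}{(1-q)^2}\,\exp\left(\frac1\pi\int_{-1}^1\log\frac{p(x)}{w(x)}\,\frac{dx}{\sqrt{1-x^2}}\right).$$

The right-hand side is positive, and it is $+\infty$ exactly when $G(w)=0$. No smoothness is required of $p$ or $w$. When $G(w)>0$ we also prove

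$$(1.9)\quad \lambda_n<\frac{16\,q^{1-n}}{(1-q)^2}\,\frac{G(p)}{G(w)},\qquad n=1,2,\dots,$$

where $16$ is best possible for each $n$ and each $q$. In the same case, with the $y_n$ real and their signs suitably chosen,

$$(1.10)\quad \lim_{n\to\infty}\int_0^\pi\Big|\sqrt{W}\,y_n-\sqrt{2/\pi}\,\cos\big(n\theta+\eta(\theta)\big)\Big|^2d\theta=0,$$

where $\eta$ is the Abel sum of the series

$$(1.11)\quad \sum_{k=1}^\infty\frac{(1+q^k)L_k(W)-2q^{k/2}L_k(P)}{2(1-q^k)}\,\sin k\theta .$$

Section 6 consists of examples and remarks. In Section 7 we show that under (1.4) both deficiency indices of $T$ equal the number of zeros of $P$ in the open ellipse $|\mathrm{Im}\,\theta|<h$.

We know of no earlier result on the discreteness, multiplicity or growth of the spectrum of (1.1) for general coefficients. Ruijsenaars [12] obtained discrete spectrum and eigenfunction asymptotics for van Diejen's difference operator, which has special elliptic coefficients, by means of a Hilbert-Schmidt kernel.

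Several of our tools are borrowed. Brown and Ismail [5] represented a right inverse of $\mathcal D_q$ by a theta function kernel and related it to the conformal map of an ellipse. Formula (2.2) below is a variant of theirs. The use of compound kernels in Section 4 is the method of Kellogg, Gantmacher and Krein [7]. Extremal formulas like that of Theorem 4.2 occur in the work of Fisher and Micchelli [6] on $n$-widths, and the low rank approximation in its proof is standard for Cauchy matrices [3]. Geometric means appear in Parfenov's asymptotics [10] for embeddings of spaces of analytic functions.

The closest analytic precedents of Section 5 are two papers on Cauchy kernels. Baratchart, Prokhorov and Saff [2] treat meromorphic approximation of the Cauchy transform of one Szegő measure, and Katsevich and Tovbis [9] treat the singular values of the unweighted Hilbert transform between two intervals. Our problem leads to two unrelated measures and a finite rank projection.

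**2. Inverting The Askey-Wilson Operator**. Choose the modulus of the Jacobi elliptic functions so that $\pi K'/K=h/2$, and let

$$X(\theta):=\frac K\pi\,\mathrm{dn}\frac{K\theta}{\pi},\qquad \sigma_0:=\frac{k'K}{\pi},\qquad\sigma_1:=\frac K\pi,\qquad I:=[\sigma_0,\sigma_1].$$

By [15, Chapter 22], $X$ is an even elliptic function of order two, with periods $2\pi$, $2ih$ and simple poles at $\pm ih/2$. It satisfies

$$(2.1)\quad X(\theta\pm ih)=-X(\theta),\qquad X'^2=(\sigma_1^2-X^2)(X^2-\sigma_0^2),$$

and decreases from $\sigma_1$ to $\sigma_0>0$ on $[0,\pi]$. As its order is two, it omits $-I$ in the strip $|\mathrm{Im}\,\theta|<h$.

The map $x=\cos\theta\mapsto s=X(\theta)$ is an analytic diffeomorphism of $[-1,1]$ onto $I$. We use it to identify functions and measures in the variables $x,\theta,s$. A second copy of these variables is denoted by $\xi,\phi,t$. Put

$$\kappa:=\frac{\sinh h}{\pi}X',\qquad d\omega:=\frac{d\theta}\pi,\qquad E(s):=\sqrt{(s+\sigma_0)(s+\sigma_1)}.$$

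Note that $\kappa/\sin\theta$ is continuous and negative on $[0,\pi]$. For every polynomial $f$ and $|\mathrm{Im}\,\theta|<h$ we have

$$(2.2)\quad f(x)=f\big(\cosh(h/2)\big)+\int_{-1}^1\frac{\kappa(\xi)\,(\mathcal D_qf)(\xi)}{s+t}\,d\xi .$$

**Proof of (2.2)**. By analytic continuation we may take $0<\theta<\pi$. Integrate $F(\zeta)X'(\zeta)/(X(\zeta)-s)$ around the rectangle with vertices $\pm\pi\pm ih$. The residue is $f(x)$ at each of $\pm\theta$, and $-f(\cosh(h/2))$ at each of $\pm ih/2$. The vertical sides cancel, so (2.1) gives

$$2\big[f(x)-f(\cosh(h/2))\big]=\frac1{2\pi i}\int_{-\pi}^{\pi}\big[F(\phi-ih)-F(\phi+ih)\big]\frac{X'(\phi)\,d\phi}{s+X(\phi)} .$$

The integrand is even, and (2.2) follows from (1.2). $\square$

**Lemma 2.1** *Let $c=X(\vartheta)$, $0\le\vartheta\le\pi$, and $\chi_k:=1/(k\sinh(kh/2))$. Then*

$$(2.3)\quad L_k(s+c)=\chi_k-\frac{2\cos k\vartheta}{k\sinh kh},\qquad L_k(s-c)=\chi_k-\frac{2\cosh kh\,\cos k\vartheta}{k\sinh kh},$$

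$$(2.4)\quad G(s-c)=e^{-h/2}\,G(s+c),\qquad G(X')=e^{-h/2}\,G(E)^2 .$$

**Proof**. Apply (2.2) to $T_k$ at the point $\vartheta+i\epsilon$, take real parts and integrate by parts. For $0\le\epsilon<h$, away from the pole of $X$, we get

$$\cosh k\epsilon\,\cos k\vartheta-\cosh(kh/2)=-\tfrac12k\sinh kh\;L_k\big(s+X(\vartheta+i\epsilon)\big).$$

The map $z\mapsto\log|s-z|$ is continuous from $\mathbb C$ to $L^1(\omega)$. Hence $\epsilon=0$ and $\epsilon\to h$ give (2.3).

Let $j(\epsilon)$ be the mean of $\log|(X-c)/(X+c)|$ over a period of the line $\mathrm{Im}\,\theta=\epsilon$. The quotient is even and analytic in $|\mathrm{Im}\,\theta|<h$. It has two zeros per period there, both real. By Jensen's formula $j(\epsilon)=j(0)+|\epsilon|$ for $|\epsilon|\le h$. Since $j(h)=-j(0)$ by (2.1), we have $j(0)=-h/2$. This is the first formula in (2.4). The second follows from it and $X'^2=E^2(\sigma_1-s)(s-\sigma_0)$. $\square$

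We shall use Jentzsch's theorem [11, Theorem XIII.43] in the following form. If a Hilbert-Schmidt operator has an almost everywhere positive kernel, then its largest singular value is simple and has positive singular functions. By orthogonality, any pair of positive singular functions belongs to this value.

For nonzero finite positive measures $\mu_1,\mu_2$ on $I$, let $N(\mu_1,\mu_2)$ be the norm of the operator from $L^2(\mu_2)$ to $L^2(\mu_1)$ with kernel $1/(s+t)$. It increases with each measure. We write $\mu'$ for the $\omega$-density of the absolutely continuous part of $\mu$, and $G(\mu):=G(\mu')$. Let $\mathcal K$ be the set of functions $\int d\nu(t)/(s+t)$, where $\nu$ is a probability measure on $I$. It is a compact set of positive functions in $C(I)$.

**Lemma 2.2** *$N$ is continuous with respect to weak convergence of measures, and*

$$(2.5)\quad N(\mu_1,\mu_2)\ge\sqrt{G(\mu_1)G(\mu_2)}\big/G(E)^2 .$$

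*Equality holds if and only if $\mu_1$ and $\mu_2$ are multiples of $E^2\omega$. In that case the norm is attained only at multiples of $1/E$.*

**Proof**. The number $N(\mu_1,\mu_2)$ is the maximum of

$$(2.6)\quad \frac{1}{\|f_1\|_{\mu_1}\|f_2\|_{\mu_2}}\iint\frac{f_1(s)f_2(t)}{s+t}\,d\mu_1(s)\,d\mu_2(t).$$

The positive singular functions are multiples of members of $\mathcal K$, so it suffices to maximize over $\mathcal K\times\mathcal K$. Weak convergence is uniform on compact sets of continuous functions, and continuity follows.

By (2.1),

$$(2.7)\quad \int\frac{E(t)\,d\omega(t)}{s+t}=\frac1\pi\int_I\frac{dt}{(s+t)\sqrt{(\sigma_1-t)(t-\sigma_0)}}=\frac1{E(s)} .$$

Thus $1/E$ is a positive singular function when $\mu_1=\mu_2=E^2\omega$, and then $N=1$. This proves the sufficiency of the condition for equality, and the last assertion.

For the rest we may assume $G(\mu_1)G(\mu_2)>0$. By (2.7), $d\varpi:=E(s)E(t)(s+t)^{-1}d\omega(s)\,d\omega(t)$ is a probability measure with both marginals $\omega$. In (2.6) take $f_i=0$ on an $\omega$-null set carrying the singular part of $\mu_i$, and $f_i=(\mu_i')^{-1/2}$ elsewhere. Jensen's inequality gives

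$$N(\mu_1,\mu_2)\ge\iint\frac{\sqrt{\mu_1'(s)\mu_2'(t)}}{E(s)E(t)}\,d\varpi\ge\frac{\sqrt{G(\mu_1)G(\mu_2)}}{G(E)^2}.$$

Equality in the second step makes each $\mu_i'/E^2$ constant. Equality in the first makes $f_i>0$ almost everywhere with respect to $\mu_i$, so there are no singular parts. $\square$

**3. The $q$-Sturm-Liouville Form**. Since $\mathfrak t$ is real, we work with real Hilbert spaces until Section 7.

Suppose that $m<\infty$ and that $R_0$ has degree $m$ and satisfies (1.5). By minimality its zeros lie in $[-1,1]$. Let $R(s)$ be the monic polynomial of degree $m$ with the corresponding zeros in $I$. For a function $\varphi$ analytic on $I$,

$$(3.1)\quad \int_{-1}^1\frac{\kappa^2\varphi^2}{p}\,dx<\infty\iff \varphi/R\text{ is analytic on }I .$$

Indeed, if the integral is finite, then the remainder of $\varphi$ on division by $R_0$ is a polynomial of degree less than $m$ satisfying (1.5), and so is zero. The converse is clear. Define

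$$\mathcal N:=\Big\{\frac{Q(s)}{R(-s)}:\deg Q\le m\Big\},\qquad (J_0g)(x):=\frac1{R(-s)}\int_{-1}^1\frac{R(t)\,\kappa(\xi)\,g(\xi)}{s+t}\,d\xi .$$

By (3.1), $J_0$ is a Hilbert-Schmidt operator from $\mathcal H_p$ to $\mathcal H_w$.

**Theorem 3.1** *Let $p,w$ be weights.*

(i) *If $m=\infty$, the pairs $(f,\mathcal D_qf)$ with $f$ a polynomial are dense in $\mathcal H_w\oplus\mathcal H_p$. In particular $\mathfrak t$ is not closable.*

(ii) *If $m<\infty$, then $\mathfrak t$ is closable, and $\tilde T$ has compact resolvent and kernel $\mathcal N$. For each eigenfunction $y$, both $y$ and $p\,\mathcal D_qy$ continue analytically from $0<\theta<\pi$ to $|\mathrm{Im}\,\theta|<h$. Equation (1.1) holds almost everywhere, with boundary values used in (1.2).*

**Proof**. Let $\mathcal G$ be the closure of the set of pairs in (i). For $u\in\mathcal H_w$ put $\hat u(t):=\int uw\,dx/(s+t)$. Such a Cauchy integral is analytic off $-I$, and vanishes identically only if its density does. Since $\mathcal D_q$ maps the polynomials onto themselves, (2.2) shows that $(u,-v)\perp\mathcal G$ if and only if

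$$(3.2)\quad \int_{-1}^1uw\,dx=0\qquad\text{and}\qquad pv=\kappa\,\hat u\ \text{ almost everywhere}.$$

If (3.2) holds with $\hat u\not\equiv0$, then $p>0$ almost everywhere and $\int\kappa^2\hat u^2/p=\int pv^2<\infty$. On $[-1,1]$ the function $\hat u$ is a polynomial times a continuous function without zeros, so $m<\infty$. Hence $\mathcal G^\perp=0$ when $m=\infty$, which is (i).

Let $m<\infty$. By (3.1) and partial fractions, (3.2) has a solution $v\in\mathcal H_p$ exactly when $u\perp\mathcal N$. For fixed $t$, the function $[R(t)-R(-s)]/[R(-s)(s+t)]$ belongs to $\mathcal N$. Hence this solution is $v=J_0^*u$. Taking orthogonal complements, we obtain

$$(3.3)\quad \mathcal G=\{(f,g):f-J_0g\in\mathcal N\}.$$

If $J_0g\in\mathcal N$, the Cauchy integral of $R\kappa g$ agrees with a polynomial on a set of positive measure. Being analytic and zero at infinity, it vanishes, and so $g=0$. Therefore $\mathcal G$ is the graph of an operator and $\mathfrak t$ is closable.

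Let $J$ be $J_0$ followed by the projection onto $\mathcal N^\perp$. It is compact and injective. The closed form has domain $\mathcal N\oplus\operatorname{ran}J$, and its value at $f_0+Jg$, $f_0\in\mathcal N$, is $\|g\|_p^2$. This domain contains the polynomials, so $\operatorname{ran}J$ is dense in $\mathcal N^\perp$. Thus $\tilde T=0\oplus(JJ^*)^{-1}$ has compact resolvent and kernel $\mathcal N$.

Finally let $\tilde Ty=\lambda y$ and $(y,g)\in\mathcal G$. Then $(\lambda y,-g)\perp\mathcal G$, so $pg=\lambda\kappa\hat y$. This and (3.3) give the analytic continuations. At the poles of $X$ we use that $\lambda\hat y(t)=O(t^{-2})$ at infinity, by (3.2). For $v\in L^1(-1,1)$, the Sokhotski-Plemelj jump formula reads

$$\mathcal D_q\int_{-1}^1\frac{v(\xi)\,d\xi}{s+t}=\frac v\kappa\quad\text{almost everywhere}.$$

Both shifts $\theta\mapsto\theta\pm ih$ send $s$ to $-s$ and $\kappa$ to $-\kappa$. Hence $\mathcal D_q$ annihilates $\mathcal N$, and $\mathcal D_qy=g$ and $\mathcal D_q(pg)=-\lambda wy$. $\square$

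From now on $m<\infty$. We put the singular value equations of $J$ in a symmetric form. Introduce the finite measures $d\alpha_1:=w\,dx/R(-s)^2$ and $d\alpha_2:=R(s)^2\kappa^2dx/p$, whose densities are

$$(3.4)\quad \alpha_1'=\frac{\pi W}{R(-s)^2},\qquad \alpha_2'=\frac{\pi R(s)^2\kappa^2}{P}.$$

Since $\alpha_2'$ and $p\sin\theta$ are in $L^1(\omega)$, so are $\log p$ and $\log\alpha_2'$. In particular $0<G(p)<\infty$.

The maps $f\mapsto R(-s)f$ and $g\mapsto pg/(R\kappa)$ are unitary from $\mathcal H_w$ and $\mathcal H_p$ onto $L^2(\alpha_1)$ and $L^2(\alpha_2)$. They turn $J$ into the operator with kernel $1/(s+t)$, followed by the projection orthogonal to the polynomials in $s$ of degree at most $m$.

List the eigenvalues in nondecreasing order and let $Y_n:=R(-s)y_n$. For $n\le m$ we may take $Y_n$ to be a polynomial in $s$ of degree $n$. For $n>m$ put $\tau_n:=\lambda_n^{-1/2}$. There are orthonormal $\psi_n\in L^2(\alpha_2)$ and polynomials $Q_n$ of degree at most $m$ with

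$$(3.5)\quad \tau_nY_n(s)=Q_n(s)+\int\frac{\psi_n(t)\,d\alpha_2(t)}{s+t},\qquad \tau_n\psi_n(t)=\int\frac{Y_n(s)\,d\alpha_1(s)}{s+t}.$$

These formulas define $Y_n$ and $\psi_n$ on $\mathbb C\setminus(-I)$. At infinity $Y_n=O(s^m)$ and $\psi_n=O(t^{-m-2})$.

**4. Oscillation And An Extremal Formula**. We first prove the analogue of Sturm's theorem.

**Theorem 4.1** *The eigenvalues satisfy (1.7). For $n>m$, the function $y_n$ has exactly $n$ zeros in $[-1,1]$. They are simple, lie in $(-1,1)$, and strictly interlace with the zeros of $y_{n+1}$.*

**Proof**. Let $j=n-m\ge1$, and let $\Delta$ denote the Vandermonde product. The Cauchy-Vandermonde determinant is

$$(4.1)\quad \det\Big[1,s_i,\dots,s_i^m,\frac1{s_i+t_1},\dots,\frac1{s_i+t_j}\Big]_{i=0}^n=\pm\frac{\Delta(s_0,\dots,s_n)\,\Delta(t_1,\dots,t_j)}{\prod_{i,\nu}(s_i+t_\nu)} .$$

Regard it as a kernel on $\{s_0<\dots<s_n\}\times\{t_1<\dots<t_j\}$, with the product measures formed from $\alpha_1$ and $\alpha_2$. It has a strict constant sign.

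Modulo polynomials in $s$ of degree at most $m$, we have $1/(s+t)=\sum_{i>m}\tau_iY_i(s)\psi_i(t)$ in $L^2(\alpha_1\times\alpha_2)$. Up to a nonzero constant, the Schmidt expansion of (4.1) is therefore

$$\sum_{m<i_1<\dots<i_j}\tau_{i_1}\cdots\tau_{i_j}\,\det[Y_0,\dots,Y_m,Y_{i_1},\dots,Y_{i_j}]\;\det[\psi_{i_1},\dots,\psi_{i_j}],$$

the determinants being evaluated at the $s_i$ and the $t_\nu$ respectively. By Jentzsch's theorem the largest coefficient occurs only once. Hence $\tau_n>\tau_{n+1}$, which proves (1.7). The same theorem shows that $\Psi:=\det[\psi_{m+1},\dots,\psi_n]$ has one sign. Integrating (4.1) against $\Psi$, and using analyticity in the $s_i$, we find that

$$(4.2)\quad \det[Y_\nu(s_i)]_{i,\nu=0}^n\big/\Delta(s_0,\dots,s_n)\quad\text{is analytic and has no zero on }I^{n+1}.$$

This is trivially true for $n\le m$ as well. It has two consequences.

(a) A nontrivial combination of $Y_0,\dots,Y_n$ has at most $n$ zeros in $I$, counted with multiplicity. This is because (4.2) is the determinant of the divided differences of these functions.

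(b) If $f\not\equiv0$ is analytic on $I$ and orthogonal in $L^2(\alpha_1)$ to $Y_0,\dots,Y_{n-1}$, then $f$ changes sign at least $n$ times. For suppose its sign changes are $s_1,\dots,s_k$ with $k<n$. By (4.2), $f(s_0)\det[Y_\nu(s_i)]_{i,\nu=0}^k$ has one sign as a function of $s_0$, and finitely many zeros. Its integral cannot vanish.

The statements on the zeros of $y_n$ follow from (a) and (b). Moreover a nontrivial combination of $Y_n$ and $Y_{n+1}$ has at least $n$ sign changes and at most $n+1$ zeros, so it has no multiple zero. The Wronskian of $Y_n$ and $Y_{n+1}$ thus has no zero on $I$, and interlacing follows. $\square$

Let $n>m$ and $l:=n-m-1$. Call $(A,B)$ *admissible* if $A$ and $B$ are monic polynomials of degrees $n$ and $l$ with all their zeros in $I$. Set

$$\rho_1(s):=\frac{A(s)}{B(-s)},\qquad\rho_2(s):=\frac{B(s)}{A(-s)},\qquad r_i:=\frac{\rho_i}{G(\rho_i)} .$$

By (2.4), $G(\rho_1)G(\rho_2)=e^{-(n+l)h/2}$ for every admissible pair. We therefore define

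$$\hat\tau_n:=e^{(n+l)h/2}\tau_n,\qquad \Gamma:=\sqrt{G(\alpha_1)G(\alpha_2)}\big/G(E)^2 .$$

From (2.4), (3.4) and $G(\sin\theta)=1/2$ we get $4\Gamma^2=e^{-(m+1)h}\sinh^2h\;G(w)/G(p)$. Hence, when $G(w)>0$,

$$(4.3)\quad \lambda_n=\frac{4q^{1-n}}{(1-q)^2}\,\frac{G(p)}{G(w)}\,\Big(\frac{2\Gamma}{\hat\tau_n}\Big)^2 .$$

**Theorem 4.2** *For $n>m$,*

$$(4.4)\quad \hat\tau_n=\min_{(A,B)\ \mathrm{admissible}}N(r_1^2\alpha_1,\,r_2^2\alpha_2).$$

*There is a minimizing pair for which $Y_n/r_1$ and $\psi_n/r_2$ are multiples of functions $g_1,g_2\in\mathcal K$ that maximize (2.6) for these measures.*

**Proof**. For any admissible pair $\rho_1(-t)\rho_2(t)=1$. As a function of $s$, the kernel

$$\frac1{s+t}-\frac{\rho_1(s)\rho_2(t)}{s+t}$$

therefore lies in $\{Q(s)/B(-s):\deg Q\le n-1\}$. This space has dimension $n$ and contains the polynomials of degree at most $m$. After these are projected out, the kernel has rank at most $l$. Since $\tau_n$ is the $(l+1)$st singular value of $J$, we get $\tau_n\le N(\rho_1^2\alpha_1,\rho_2^2\alpha_2)$.

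Now let $A$ have the $n$ zeros of $Y_n$. For every polynomial $B$ of degree at most $l$,

$$(4.5)\quad \tau_nB(-s)Y_n(s)=A(s)\int\frac{B(t)}{A(-t)}\,\frac{\psi_n(t)\,d\alpha_2(t)}{s+t}.$$

Indeed, by (3.5) the difference of the two sides is a polynomial of degree less than $n$, and it vanishes at the zeros of $A$.

Take $B=1$ and let $s\to\infty$. The integral in (4.5) is then $O(s^{-l-1})$, so $\psi_n(t)/A(-t)$ is orthogonal in $L^2(\alpha_2)$ to all polynomials of degree less than $l$. Thus $\psi_n$ has at least $l$ distinct zeros in $I$. Let $B$ be monic of degree $l$ and vanish at $l$ of them. Then

$$(4.6)\quad \tau_nA(-t)\psi_n(t)=B(t)\int\frac{A(s)}{B(-s)}\,\frac{Y_n(s)\,d\alpha_1(s)}{s+t},$$

because the difference is a polynomial which is $O(t^{l-1})$ and has $l$ zeros.

Equations (4.5) and (4.6) say that $Y_n/\rho_1$ and $\psi_n/\rho_2$ are singular functions, with singular value $\tau_n$, of $1/(s+t)$ for the measures $\rho_i^2\alpha_i$. The first has no zero in $I$ by Theorem 4.1. By (4.6) the second has the same sign. Hence $\tau_n=N(\rho_1^2\alpha_1,\rho_2^2\alpha_2)$, and the theorem follows on normalizing. $\square$

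**Proof of (1.9)**. We may assume $n>m$. Since $G(r_i)=1$, (4.4) and (2.5) give $\hat\tau_n\ge\Gamma$. Equality would make $\alpha_1'$ a multiple of $E^2/r_1^2$, which is not integrable. So $\hat\tau_n>\Gamma$, and (4.3) gives (1.9).

To see that the constant is sharp, fix $n\ge1$ and an admissible pair with $m=0$. Define weights $w,p$ by (3.4), with $R=1$ and $\alpha_i'=E^2/(r_i^2+\epsilon)$. They have $m=0$, and $\hat\tau_n\le N(E^2\omega,E^2\omega)=1$. On the other hand $\Gamma\to1$ as $\epsilon\downarrow0$. Thus $\hat\tau_n/\Gamma\to1$. $\square$

**5. Asymptotics**. This section is devoted to the following theorem.

**Theorem 5.1** *Let $p,w$ be any weights for which $\mathfrak t$ is closable. Then (1.8) holds. If $G(w)>0$, then (1.10) holds as well.*

By (4.3), the main task is to show that $\hat\tau_n\to2\Gamma$. We need two forms of Szegő's theorem. First, let $\nu=\nu'\omega$ be a finite measure with $G(\nu)>0$. Then [14, Theorem 12.7.1]

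$$(5.1)\quad \lim_{n\to\infty}\ \min\Big\{\int C^2d\nu:\ C(x)=2^nx^n+\cdots\Big\}=2G(\nu).$$

The minimizers are orthogonal polynomials, so their zeros lie in $(-1,1)$. Second, for every finite positive measure $\mu$,

$$(5.2)\quad G(\mu)=\inf\Big\{\frac1{G(v)}\int v\,d\mu:\ v\text{ continuous and positive}\Big\}.$$

Here "$\le$" is Jensen's inequality. For "$\ge$", recall that $G(\mu)$ is the infimum of $\int|Q(e^{i\theta})|^2d\mu$ over real polynomials with $Q(0)=1$ [13, Theorem 2.3.1], and take $v=|Q|^2+\epsilon$.

We also record an elementary bound. If $G(f)=1$, the inequality $2\log^+|f|\le f^2\nu'+|\log\nu'|$ gives

$$(5.3)\quad |L_k(f)|\le4\int\log^+|f|\,d\omega\le2\int f^2d\nu+2\int|\log\nu'|\,d\omega .$$

The next lemma is Szegő's mean square argument, applied to polynomials which are only asymptotically minimal.

**Lemma 5.2** *Let $\nu$ be as in (5.1). For $n$ in an infinite set, let $C_n=2^nx^n+\cdots$ have all its zeros in $[-1,1]$, and suppose that $\int C_n^2\,d\nu\to2G(\nu)$. Let $\eta_\nu$ be the Abel sum of $\frac12\sum L_k(\nu')\sin k\theta$. Then*

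$$(5.4)\quad C_n\sqrt{\nu'/G(\nu)}-2\cos(n\theta+\eta_\nu)\to0\quad\text{in }L^2(\omega).$$

*Furthermore $C_n^2\nu\to2G(\nu)\,\omega$ weakly, and $L_k(C_n)\to-\frac12L_k(\nu')$ for each $k$.*

**Proof**. The outer function $D(z)=\exp\big(\frac12\sum L_k(\nu')z^k\big)$ is in the Hardy class $H^2$ of the disc, with boundary values $\sqrt{\nu'/G(\nu)}\,e^{i\eta_\nu}$. The function $D_n(z):=z^nC_n((z+1/z)/2)D(z)$ is in the same class, and $D_n(0)=1$. Hence

$$\int C_n\,|D|\cos(n\theta+\eta_\nu)\,d\omega=1 .$$

By the Riemann-Lebesgue lemma, the squared norm in (5.4) tends to $2-4+2=0$. The weak limit of $C_n^2\nu$ follows from (5.4) and the same lemma.

Multiplying (5.4) by $e^{i(n\theta+\eta_\nu)}$, we see that $D_n\to1$ weakly in $H^2$, and so locally uniformly in the disc. It remains to note that $\log D_n=\sum\big(L_k(C_n)+\frac12L_k(\nu')\big)z^k$. $\square$

**Proof of (1.8)**. Assume first that $G(w)>0$. Given an admissible pair, let $C^{(1)}$ and $C^{(2)}$ be the products $\prod2(x-\cos\theta_j)$ taken over the zeros $X(\theta_j)$ of $A$ and of $B$ respectively. Then $G(C^{(i)})=1$, and

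$$\beta_{ik}:=L_k(C^{(i)})=-\frac2k\sum_j\cos k\theta_j .$$

Write $i'=3-i$. By (2.3),

$$(5.5)\quad L_k(r_i)=\frac{\beta_{ik}\cosh kh-\beta_{i'k}}{\sinh kh}-(-1)^i(m+1)\chi_k,\qquad i=1,2 .$$

For each $k$ this is a linear system for $\beta_{1k},\beta_{2k}$. Its determinant is $1$ and its inverse is bounded uniformly in $k$. It follows from (5.5) that $|r_i|=|C^{(i)}|\,e^{\Phi_i[\beta]}$, where

$$\Phi_i[\beta]:=\sum_{k\ge1}\Big(\frac{e^{-kh}\beta_{ik}-\beta_{i'k}}{\sinh kh}-(-1)^i(m+1)\chi_k\Big)\cos k\theta .$$

The multipliers here decay exponentially. So if a uniformly bounded sequence of arrays $\beta$ converges entrywise, then $\Phi_i[\beta]$ converges uniformly.

Let $\beta^*$ solve (5.5) with the left-hand side replaced by $\frac12L_k(E^2/\alpha_i')$. Equivalently, $\beta^*$ is the unique bounded solution of

$$(5.6)\quad \beta_{ik}=-\tfrac12L_k\big(e^{2\Phi_i[\beta]}E^{-2}\alpha_i'\big).$$

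Put $\nu_i:=e^{2\Phi_i[\beta^*]}E^{-2}\alpha_i$, so that $G(\nu_i)=G(\alpha_i)/G(E)^2$.

*Upper bound.* Choose $(A,B)$ so that $C^{(1)}$ and $C^{(2)}$ are the minimizers in (5.1) for $\nu_1$ and $\nu_2$, of degrees $n$ and $l$. By (5.3) the $\beta_{ik}$ are bounded uniformly in $n$ and $k$. By Lemma 5.2 and (5.6) they converge to $\beta_{ik}^*$. Therefore

$$r_i^2\alpha_i=e^{2\Phi_i[\beta]-2\Phi_i[\beta^*]}\,E^2\,(C^{(i)})^2\,\nu_i\longrightarrow2G(\nu_i)E^2\omega\quad\text{weakly}.$$

Lemma 2.2 and (4.4) now give $\limsup\hat\tau_n\le2\Gamma$.

*Lower bound.* Take the minimizing pairs of Theorem 4.2, and let $M_i:=\int r_i^2\,d\alpha_i$. Jensen's inequality, and (2.6) with $f_1=f_2=1$, give

$$(5.7)\quad M_i\ge G(\alpha_i),\qquad \sqrt{M_1M_2}\le2\sigma_1\hat\tau_n .$$

Thus the $M_i$ are bounded above and away from zero. By (5.3), applied to $r_i$ and $\alpha_i$, and by (5.5), the $\beta_{ik}$ are uniformly bounded. Every subsequence therefore has a further subsequence along which $\beta\to\beta^\infty$ entrywise, $r_i^2\alpha_i\to\mu_i$ weakly, and $g_1,g_2$ converge in $\mathcal K$. For continuous $v>0$, (5.1) yields

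$$(5.8)\quad \int v\,d\mu_i=\lim\int(C^{(i)})^2\,v\,e^{2\Phi_i[\beta^\infty]}d\alpha_i\ \ge\ 2G(v)G(\alpha_i).$$

Hence $G(\mu_i)\ge2G(\alpha_i)$ by (5.2). Along the subsequence, Lemma 2.2 gives

$$(5.9)\quad \lim\hat\tau_n=N(\mu_1,\mu_2)\ge\frac{\sqrt{G(\mu_1)G(\mu_2)}}{G(E)^2}\ge2\Gamma .$$

Thus $\hat\tau_n\to2\Gamma$, and (1.8) follows from (4.3).

Now let $G(w)=0$. The polynomials are a form core both for $w$ and for $w+\epsilon$. By the minimax principle $\lambda_n(p,w)\ge\lambda_n(p,w+\epsilon)$. Since $G(w+\epsilon)\downarrow0$ as $\epsilon\downarrow0$, the case already proved shows that $q^n\lambda_n\to\infty$. $\square$

**Proof of (1.10)**. We stay with the subsequence just chosen. Equality holds throughout (5.9), so Lemma 2.2 gives

$$\mu_i=2G(\alpha_i)\,G(E)^{-2}E^2\omega .$$

Consequently (5.8) is an equality for $v=E^{-2}$. Lemma 5.2 then applies to $C^{(i)}$ and the measure $e^{2\Phi_i[\beta^\infty]}E^{-2}\alpha_i$. It shows that $\beta^\infty$ solves (5.6), so $\beta^\infty=\beta^*$.

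The limit of $(g_1,g_2)$ maximizes (2.6) for $\mu_1,\mu_2$. Hence $g_1$ tends uniformly to a positive multiple of $1/E$. For suitable constants $c_n$ we thus have

$$\pm\sqrt{\pi W}\,y_n=\sqrt{\alpha_1'}\,Y_n=c_n\,C^{(1)}\sqrt{\nu_1'}\,(1+o(1)),$$

with a uniform $o(1)$. The left-hand side has norm one in $L^2(\omega)$. So (5.4) gives (1.10) along the subsequence, with phase $-\sum\beta_{1k}^*\sin k\theta$. This phase does not depend on the subsequence, so the convergence holds for the whole sequence.

It remains to compute $\beta_{1k}^*$. Let $Z(s):=R(s)^2(s-\sigma_0)(s-\sigma_1)$. By (3.4) and (2.1), $E^2/\alpha_1'$ is a constant multiple of $Z(-s)/W$, and $E^2/\alpha_2'$ is a constant multiple of $P/Z(s)$. Put $z_k:=L_k(Z(-s))-(2m+2)\chi_k$. By (2.3),

$$L_k(Z(s))-(2m+2)\chi_k=z_k\cosh kh .$$

Solving (5.5), we find

$$2\beta_{1k}^*\sinh kh=\big(z_k-L_k(W)\big)\cosh kh+\big(L_k(P)-z_k\cosh kh\big)=L_k(P)-L_k(W)\cosh kh .$$

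This gives (1.11) and completes the proof of Theorem 5.1. $\square$

**6. Remarks**. For the Askey-Wilson weights with $a,b,c,d\in(-1,1)$ one has $G(p)=G(w)=2$. The eigenvalues found in [4] are, with our sign convention,

$$\lambda_n=\frac{4q^{1-n}}{(1-q)^2}(1-q^n)(1-abcd\,q^{n-1}),$$

in agreement with (1.8) and (1.9).

For an example outside (1.4), take $w=1$ and $p=|x|^\gamma$ with $\gamma>-1$. Then $m=\lfloor(\gamma+1)/2\rfloor$ and $\lambda_n\sim2^{2-\gamma}q^{1-n}(1-q)^{-2}$. The dimension of the kernel jumps at the odd integers $\gamma$, but the asymptotic formula is unaffected. On the other hand $p=\exp(-|x|^{-1/2})$ has $G(p)>0$ and $m=\infty$. Thus Szegő's condition on $p$ cannot replace (1.5).

The positive eigenvalues are separated by a factor depending only on $q$. Adjoin the zero $\sqrt{\sigma_0\sigma_1}$ to both members of a minimizing pair. The resulting pair is admissible for $n+1$, and Theorem 4.2 gives

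$$(6.1)\quad \lambda_{n+1}\ge\Big(\frac{\sqrt{\sigma_1}+\sqrt{\sigma_0}}{\sqrt{\sigma_1}-\sqrt{\sigma_0}}\Big)^4\lambda_n,\qquad n>m .$$

This is the counterpart of the bounds for Cauchy matrices in [3].

When $G(w)=0$, we do not determine how fast $q^n\lambda_n$ grows. However, if $w>0$ almost everywhere, as in [4, Theorem 3.2], then

$$(6.2)\quad \lim_{n\to\infty}\lambda_n^{1/n}=1/q .$$

To see this, note that $\log|r_1|\le cn$ for all admissible pairs, where $c$ depends only on $q$. Let $\omega(\{\alpha_1'>\delta\})=1-\epsilon$, so that $\epsilon\to0$ as $\delta\to0$. Since $G(r_1)=1$, Jensen's inequality on this set gives

$$M_1\ge\delta(1-\epsilon)\exp\big(-2cn\epsilon/(1-\epsilon)\big).$$

The inequalities (5.7) do not require $G(w)>0$, and they yield $\liminf\hat\tau_n^{1/n}\ge1$. This is the upper estimate in (6.2). The lower one follows from (1.8).

**7. The Deficiency Indices Of $T$**. We now assume (1.4), so that $m=0$ and $1/W\in L^1(\omega)$. As in [4], the factor $\sin\theta$ in $p=P\sin\theta$ is continued analytically in $\theta$. For $f\in H_1$, write $P\,\mathcal D_qf=\sum_{k\ge1}c_kU_{k-1}\in H_{1/2}$. Then (1.2) gives

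$$(7.1)\quad Tf=\frac1W\sum_{k\ge1}\gamma_kc_k\cos k\theta,\qquad (Tf,f)_w=\int_{-1}^1p\,|\mathcal D_qf|^2dx .$$

The Chebyshev series of $f$ converges to $f$ in the form norm. Hence $\tilde T$ is indeed the Friedrichs extension of $T$.

**Theorem 7.1** *Assume (1.4). Let $N_P$ be the number of zeros of $P(x)$, counted with multiplicity, in the open ellipse $\{x=\cos\theta:|\mathrm{Im}\,\theta|<h\}$. Then $T$ has deficiency indices $(N_P,N_P)$. In particular, $T$ is essentially selfadjoint if and only if $P$ has no zero in this ellipse.*

**Proof**. The constants reduce $T$, and on their orthogonal complement $T\ge\lambda_1>0$. Both indices therefore equal $\dim\ker T^*-1$.

Since $1/W\in L^1(\omega)$, each $u\in\mathcal H_w$ is in $L^1(\omega)$, and its cosine coefficients $u_k$ tend to zero. Define a linear functional on $H_{1/2}$ by

$$\mathcal L_u\Big(\sum_{k\ge1} c_kU_{k-1}\Big):=\sum_{k\ge1}\gamma_kc_k\overline{u_k}.$$

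It is zero exactly when $u$ is constant. As $\mathcal D_q$ maps $H_1$ onto $H_{1/2}$, (7.1) shows that $T^*u=0$ if and only if $\mathcal L_u$ annihilates $PH_{1/2}$.

The space $PH_{1/2}$ is the common kernel of finitely many independent functionals $g\mapsto g^{(j)}(\zeta)$. Here $\zeta$ runs over the zeros of $P$ in the closed ellipse, and $j$ is less than the multiplicity of $\zeta$. So $T^*u=0$ exactly when $\mathcal L_u$ is a combination of these functionals, that is, when

$$(7.2)\quad \overline{u_k}=\sum_{\zeta,j}c_{\zeta,j}\,U_{k-1}^{(j)}(\zeta)/\gamma_k,\qquad k\ge1 .$$

If $\zeta$ is in the open ellipse, then $U_{k-1}^{(j)}(\zeta)/\gamma_k$ decays exponentially. It is therefore the coefficient sequence of a continuous function, which belongs to $\mathcal H_w$.

If $\zeta=\cos(\vartheta-ih)$ is on the boundary, then

$$U_{k-1}^{(j)}(\zeta)/\gamma_k=\pi_{\zeta,j}(k)\,e^{ik\vartheta}+o(1),$$

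where $\pi_{\zeta,j}$ is a polynomial of exact degree $j$. Distinct boundary points have distinct $e^{i\vartheta}$, so no nontrivial combination of these sequences tends to zero. The boundary zeros cannot occur in (7.2), and $\dim\ker T^*=N_P+1$. $\square$

For instance, $w=(1-x^2)^{-1/2}$ and $p=(c-x)\sqrt{1-x^2}$, with $1<c<\cosh h$, give the indices $(1,1)$. A symmetric operator with a complete set of eigenfunctions is essentially selfadjoint. Hence, when $N_P>0$, the solutions of (1.1) in $H_1$ are never complete, and the boundary value solutions of Theorem 3.1 are needed.

## References

[1] R. Askey and J. Wilson, Some basic hypergeometric orthogonal polynomials that generalize Jacobi polynomials, Mem. Amer. Math. Soc. 54 (1985), no. 319.

[2] L. Baratchart, V. A. Prokhorov and E. B. Saff, Best meromorphic approximation of Markov functions on the unit circle, Found. Comput. Math. 1 (2001), 385-416.

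[3] B. Beckermann and A. Townsend, On the singular values of matrices with displacement structure, SIAM J. Matrix Anal. Appl. 38 (2017), 1227-1248.

[4] B. M. Brown, W. D. Evans and M. E. H. Ismail, The Askey-Wilson polynomials and $q$-Sturm-Liouville problems, Math. Proc. Cambridge Philos. Soc. 119 (1996), 1-16; arXiv:math/9408209.

[5] B. M. Brown and M. E. H. Ismail, A right inverse of the Askey-Wilson operator, Proc. Amer. Math. Soc. 123 (1995), 2071-2079.

[6] S. D. Fisher and C. A. Micchelli, The $n$-width of sets of analytic functions, Duke Math. J. 47 (1980), 789-801.

[7] F. R. Gantmacher and M. G. Krein, Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems, revised edition, AMS Chelsea, 2002.

[8] M. E. H. Ismail, Classical and Quantum Orthogonal Polynomials in One Variable, Cambridge University Press, 2005.

[9] A. Katsevich and A. Tovbis, Finite Hilbert transform with incomplete data: null-space and singular values, Inverse Problems 28 (2012), 105006.

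[10] O. G. Parfenov, Asymptotics of singular numbers of imbedding operators for certain classes of analytic functions, Math. USSR Sbornik 43 (1982), 563-571.

[11] M. Reed and B. Simon, Methods of Modern Mathematical Physics IV: Analysis of Operators, Academic Press, 1978.

[12] S. N. M. Ruijsenaars, Hilbert-Schmidt operators vs. integrable systems of elliptic Calogero-Moser type IV. The relativistic Heun (van Diejen) case, SIGMA 11 (2015), 004.

[13] B. Simon, Orthogonal Polynomials on the Unit Circle, Part 1, American Mathematical Society, 2005.

[14] G. Szegő, Orthogonal Polynomials, fourth edition, American Mathematical Society, 1975.

[15] E. T. Whittaker and G. N. Watson, A Course of Modern Analysis, fourth edition, Cambridge University Press, 1927.
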